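# Undecidability of PCTL for One-Counter Markov Chains and Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how hard it is to model check the logic PCTL on One-Counter Markov Decision Processes (OC-MDPs), that is, on finite MDPs equipped with one unbounded counter.

An OC-MDP without a controller is a discrete-time Quasi-Birth-Death process (QBD), a basic model of queueing theory. Reachability, linear-time properties and qualitative branching-time properties are all decidable for QBDs. We prove that PCTL is nevertheless undecidable. This holds for one fixed QBD, which is irreducible and positive recurrent. It also holds for one fixed formula with three nested probability operators.

We also find the exact degree of the problem. Without a controller it is Turing equivalent to the second jump $\emptyset''$, although every individual formula defines a recursive set of configurations. With a controller it is equivalent to the first-order theory of arithmetic. The same equivalence holds for stateless probabilistic pushdown automata, the other main tractable subclass of probabilistic pushdown systems.

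Our main tool is a way to store a tuple of unbounded integers in a single counter value, in a form that PCTL can read. It rests on Baker's theory of linear forms in logarithms.

## 1 Introduction

A probabilistic model checker takes a stochastic model and a temporal formula, and decides whether the model satisfies the formula. For Markov chains and Markov Decision Processes (MDPs), the standard logic is PCTL [16, 3]. A PCTL formula compares the probability of reaching a set of states with a threshold, and this set may itself be defined by such comparisons. For finite models the problem is solvable in polynomial time.

Among infinite models, those with a single counter are the first candidates for such a tool. A *Quasi-Birth-Death process* (QBD) is a Markov chain whose configurations consist of a finite control state and a non-negative counter, typically the length of a queue. QBDs are the same as probabilistic one-counter automata [11]. Brázdil, Brožek, Etessami, Kučera and Wojtczak [6] added a controller and began the algorithmic study of the resulting *One-Counter MDPs* (OC-MDPs).

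There is good reason to stop at one counter. With a general stack, qualitative termination is undecidable for MDPs [12], and PCTL is undecidable even without a controller [9]. Research has therefore concentrated on two incomparable restrictions: a single stack symbol, which gives a counter, and a single control state, which gives *pBPA* (equivalently, 1-exit recursive Markov chains).

For counters the results have been encouraging. Termination probabilities, expected termination times and linear-time properties of QBDs can be analyzed efficiently [11, 8]. Almost-sure termination of OC-MDPs is decidable, and the winning configurations form an ultimately periodic set [6]. Termination values can be approximated [5]. To our knowledge, however, it has remained unknown whether PCTL is decidable for QBDs. We settle this question and prove the following.

1. For OC-MDPs *without controller*, i.e., QBDs:

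   (a) PCTL model checking is undecidable. This holds for a fixed irreducible, positive recurrent QBD, and also for a fixed formula of nesting depth three.

   (b) The problem is Turing equivalent to $\emptyset''$.

   (c) For each QBD and each formula, the set of satisfying configurations is recursive. So in (a) one can fix the model or the formula, but not both.

2. For OC-MDPs *with controller*:

   (a) PCTL model checking is many-one equivalent to true first-order arithmetic, already for one fixed OC-MDP.

   (b) A formula can define a non-recursive set of configurations.

3. For *pBPA*, PCTL model checking is also many-one equivalent to true arithmetic. It is undecidable even when both the pBPA and a formula of depth three are fixed.

Giving every configuration exit rate 1 transfers 1(a) to the logic CSL on continuous-time QBDs.

The obstacle to 1(a) is that a counter offers no room to write down a computation. The Boolean-hierarchy lower bound of [6] lets one counter value represent a tuple of *bits*, through its residues modulo primes. We replace the primes by irrational rotations. Each rotation marks the counter values at which it comes close to its starting point, with a tolerance that shrinks slowly. The distances from a counter value to the latest marks then form a tuple of *integers*, and Baker's theorem implies that every tuple occurs. One probability operator recognizes the marks, a second evaluates a Diophantine equation on the distances, and a third searches for a solution.

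Our results concern exact comparisons. The probabilities in our QBD approach the thresholds exponentially fast, and we claim nothing about error-tolerant semantics. For QBDs, depth one is decidable [10], and we leave depth two open. We do not address the threshold question for termination values of OC-MDPs raised in [6].

**Related work.** Esparza, Kučera and Mayr [10] proved qualitative PCTL decidable for probabilistic pushdown automata, and gave an error-tolerant PCTL algorithm for pBPA. The undecidability proofs of [9, 7] cover PCTL for general pushdown automata and stronger logics for pBPA. They store a candidate solution of Post's problem on the stack, and they leave PCTL for pBPA open. A preprint of Lin and Lin [20] announces undecidability for pBPA, also via Post's problem. Our proof is independent of it and yields the exact degree.

Without probabilities, CTL is PSPACE-complete for one-counter processes [14]. Numerical CSL procedures for QBDs appear in [25]. Piribauer and Baier [24] showed that threshold problems for OC-MDPs are at least as hard as the Positivity problem for linear recurrences, whose decidability is open. Aperiodic optimal strategies in solvency games were found in [15].

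Several of our ingredients have precedents. Signed linear recurrences are embedded in stochastic matrices in [27, 1]. Recurrences that measure how closely a rotation returns appear in [23]. Diophantine approximation is used to find prescribed patterns in fixed sequences in [17, 22], and visiting times serve as Diophantine unknowns in [19], where the initial point of the orbit may be chosen. Repeating an experiment to turn two tiny probabilities into their ratio goes back to Freivalds [13]. Denominators of discounted sums are exploited in [4].

## 2 Basic definitions

We write $\mathbb N_0$ for the non-negative integers and follow the notation of [6].

**Definition 1.** An **OC-MDP** has a finite set $Q$ of *states*, each either *controlled* or *random*. It has *positive rules* $\delta^{>0}\subseteq Q\times\{-1,0,1\}\times Q$ and *zero rules* $\delta^{=0}\subseteq Q\times\{0,1\}\times Q$, and every state has an outgoing rule of each kind. A random state has a positive rational distribution on its outgoing rules of each kind. Each state carries a set of atomic propositions. A **QBD** is an OC-MDP with no controlled states.

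The *configurations* are the pairs $q(n)$ with $q\in Q$ and $n\in\mathbb N_0$. A rule $(p,d,q)$ leads from $p(n)$ to $q(n+d)$. Zero rules apply when $n=0$ and positive rules otherwise. A *strategy* chooses the rules in controlled states, possibly using history and randomization.

A **pBPA** has a finite stack alphabet $\Gamma$ and, for each $Z\in\Gamma$, a rational distribution on rules $Z\to\beta$, where $\beta\in\Gamma^*$ has length at most two. Such a rule leads from the configuration $Z\alpha$ to $\beta\alpha$. Propositions depend only on the top symbol $Z$. The empty stack $\varepsilon$ is absorbing and satisfies no proposition.

We use names of states and stack symbols as propositions.

**Definition 2.** PCTL *state formulas* $\Phi$ and *path formulas* $\varphi$ are given by
$$\Phi ::= \mathsf{tt}\mid a\mid\neg\Phi\mid\Phi\wedge\Phi\mid \mathsf P_{\bowtie c}(\varphi),\qquad \varphi::=\mathsf X\,\Phi\mid\Phi\ \mathsf U\ \Phi,$$
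where $a$ is a proposition, $c$ is rational, and ${\bowtie}\in\{<,\le,=,\ge,>\}$. A run satisfies $\mathsf X\Phi$ if its second configuration satisfies $\Phi$. It satisfies $\Phi\,\mathsf U\,\Psi$ if some configuration satisfies $\Psi$ and all earlier ones satisfy $\Phi$. The *value* $\mathit{Val}^\varphi(s)$ is the supremum, over all strategies, of the probability of $\varphi$ from $s$. We put $s\models\mathsf P_{\bowtie c}(\varphi)$ iff $\mathit{Val}^\varphi(s)\bowtie c$.

Without a controller, the value is simply a probability. The *depth* of a formula is the nesting depth of $\mathsf P$. We abbreviate
$$\mathsf{EX}\Phi=\mathsf P_{>0}(\mathsf X\Phi),\qquad \mathsf{EF}\Phi=\mathsf P_{>0}(\mathsf{tt}\,\mathsf U\,\Phi),\qquad \mathsf{AG}\Phi=\neg\mathsf{EF}\neg\Phi.$$
*Model checking* asks whether $s\models\Phi$, given a model, a configuration $s$ and a formula $\Phi$.

Let $W_e$ be the $e$-th recursively enumerable (r.e.) set, $Y'$ the Turing jump of $Y$, and $\emptyset^{(t)}$ the $t$-th jump of $\emptyset$. The set $\{e\mid W_e\neq\emptyset\}$ is $\Sigma_1$-complete, and $\{e\mid W_e\text{ is infinite}\}$ is $\Pi_2$-complete. *True arithmetic* is the first-order theory of $(\mathbb N_0,+,\cdot)$. It is many-one equivalent to $\{(e,t)\mid e\in\emptyset^{(t)}\}$. See [26] for these facts.

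We use three further published results.

**(F1)** *Baker's theorem* (see [2]). For nonzero algebraic numbers $z_1,\dots,z_k$ there is an integer $\kappa\ge1$ with the following property. If $H\geq 2$, the integers $m_j$ satisfy $|m_j|\le H$, and $\prod_j z_j^{m_j}\ne1$, then $|\prod_j z_j^{m_j}-1|\ge H^{-\kappa}$.

**(F2)** *Matiyasevich's single-fold form of the Davis–Putnam–Robinson theorem* (see [18]). For every r.e. $R\subseteq\mathbb N_0^r$ there are $k\ge r$ and an integer polynomial $D(x)$ in $x_1,\dots,x_k,2^{x_1},\dots,2^{x_k}$ such that projection to the first $r$ coordinates is a bijection from $\{x\in\mathbb N_0^k\mid D(x)=0\}$ to $R$. (Nested exponents are removed by naming them with fresh variables and summing squares.)

**(F3)** [10]. Given a QBD, a configuration $s$, and a set $T$ of configurations that is ultimately periodic in the counter, the probability of reaching $T$ from $s$ can be computed to any precision.

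## 3 OC-MDPs Without Controller

This section establishes the following two theorems. The proofs are in Appendix A.

**Theorem 3.** *PCTL model checking of irreducible, positive recurrent QBDs is $\Sigma_1$-hard for formulas of depth three and $\Pi_2$-hard for formulas of depth four. Both statements hold*

1. *for a fixed QBD and configuration, with the formula as input;*
2. *for a fixed formula, with a QBD on a fixed set of states as input.*

**Theorem 4.** *For every QBD and formula $\Phi$, the set of configurations satisfying $\Phi$ is recursive. A program deciding it can be computed with an oracle for $\emptyset''$. Hence PCTL model checking of QBDs is Turing equivalent to $\emptyset''$.*

### 3.1 Reduction of Tuples to Counter Values

Fix $k\geq1$. Choose Gaussian primes $\varpi_1,\dots,\varpi_k$ dividing $k$ distinct rational primes congruent to 1 modulo 4, and put $z_j=\varpi_j/\overline{\varpi_j}$. Each $z_j$ lies on the unit circle and has rational real and imaginary parts. By unique factorization, $\prod_j z_j^{m_j}\neq1$ unless all $m_j$ are zero. Let $\kappa$ be given by (F1), and put $C=3\kappa+3k+1$.

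**Lemma 5.** *There is $H_0$ such that for every integer $H\ge H_0$ and all $y_1,\dots,y_k$ on the unit circle, any $H^C$ consecutive integers include an $n$ with $|z_j^n-y_j|\le1/H$ for all $j$.*

**Definition 6.** For $1\le j\le k$, the set of *$j$-marks* is
$$S_j=\{n\in\mathbb N_0\mid n\,|z_j^n-1|^{2C}<1\}.$$
It contains 0. The *$j$-th age* of $n$ is $x_j(n)=\min\{t\ge0\mid n-t\in S_j\}$. We put $x(n)=(x_1(n),\dots,x_k(n))$. The string $\mu(n)\in\{0,1\}^k$ has $j$-th bit 1 iff $n\in S_j$.

For $x\in\mathbb N_0^k$, write $\|x\|=2+\sum_jx_j$. The next lemma is the key to the reduction.

**Lemma 7.** *There is an integer $K$ such that every $x\in\mathbb N_0^k$ equals $x(n)$ for some $n\le\|x\|^K$.*

### 3.2 Reduction of Recurrences to Probabilities

**Definition 8.** Let $\ell\in\{0,k\}$. A *recurrence of width $\ell$* consists of rational square matrices $M_a$ and vectors $\gamma_a$, for $a\in\{0,1\}^\ell$, and a rational vector $\beta$. It defines the vectors
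$$b(0)=\beta,\qquad b(n)=M_a\,b(n-1)+\gamma_a,$$
where $a$ consists of the first $\ell$ bits of $\mu(n)$. Put $\eta_\ell=4^{-\ell}$. The recurrence is *small* if all the numbers $\sum_l|M_a(i,l)|$, $|\gamma_a(i)|$ and $|\beta(i)|$ are at most $\eta_\ell/4$.

**Lemma 9.** *If $f(n)$ is a rational polynomial in $n$ and the numbers $\operatorname{Re}z_j^n$, then there is a small recurrence of width 0 such that $b_1(n)$ has the sign of $f(n)$ for all $n$. The same holds with width $k$ if $f(n)$ is a rational polynomial in $n$, the $x_j(n)$ and the $2^{x_j(n)}$.*

We turn each small recurrence into a *gadget* of random states. Throughout, a rule leaves the counter unchanged unless stated otherwise. Unassigned probability, and every unspecified case, leads to a state $\mathit{drain}$.

The gadget has a designated *target* state, which moves to $\mathit{drain}$. Its *inner* states are:

- $[i,\sigma,a]$, for each coordinate $i$, sign $\sigma=\pm1$ and bit string $a$ with $|a|\le\ell$;
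- a *check state* $[i,\sigma,a]^?$, for each such triple with $a$ nonempty.

Its *entry* is $[1,+1,\varepsilon]$. The positive rules are as follows.

1. If $|a|<\ell$, then $[i,\sigma,a]$ moves to $[i,\sigma,a0]^?$ or $[i,\sigma,a1]^?$, each with probability $1/2$.
2. The state $[i,\sigma,a]^?$ moves to $[i,\sigma,a]$ or to the entry of tester number $|a|$ (defined below), each with probability $1/2$.
3. If $|a|=\ell$, put $m=\sum_l|M_a(i,l)|$. For each $l$ with $M_a(i,l)\ne0$, the state $[i,\sigma,a]$ decrements the counter and moves to $[l,\sigma\operatorname{sgn}M_a(i,l),\varepsilon]$ with probability $|M_a(i,l)|/\eta_\ell$. It moves to the target with probability $(1-m)/2+\sigma\gamma_a(i)/\eta_\ell$.

At counter value zero, $[i,\sigma,\varepsilon]$ moves to the target with probability $\eta_\ell/2+\sigma\beta(i)$. By smallness, these probabilities are non-negative and sum to at most 1 in each state.

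*Tester $j$* is the gadget of width 0 obtained from Lemma 9 for
$$f(n)=1-n\,(2-2\operatorname{Re}z_j^n)^C,$$
which is positive exactly on $S_j$. Testers have no check states, so the definition is not circular. They share the target $\mathit{acc}$. Gadgets of width $k$ are called *readers*, and we write $\eta=\eta_k$.

The proposition $\mathit{in}$ labels the inner states of testers and all check states. The proposition $\mathit{out}$ labels the inner states of readers. A check state $[i,\sigma,a]^?$ is labeled $\mathit{yes}$ if $a$ ends in 1, and $\mathit{no}$ otherwise. Define
$$\mathit{True}_c=\bigl(\mathit{yes}\to\mathsf P_{>c}(\mathit{in}\ \mathsf U\ \mathit{acc})\bigr)\wedge\bigl(\mathit{no}\to\neg\mathsf P_{>c}(\mathit{in}\ \mathsf U\ \mathit{acc})\bigr).$$
A reader cannot see the marks. It guesses them, and this formula discards the runs that guess wrongly.

**Lemma 10.**

1. *In a tester, $\mathit{in}\ \mathsf U\ \mathit{acc}$ has probability $1/2+\sigma b_i(n)$ from $[i,\sigma,\varepsilon](n)$.*
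2. *In a reader with target $\mathit{goal}$, the formula $(\mathit{out}\wedge\mathit{True}_{1/4})\ \mathsf U\ \mathit{goal}$ has probability $\eta/2+\sigma b_i(n)$ from $[i,\sigma,\varepsilon](n)$.*

### 3.3 Reduction from Diophantine Equations

Lemmas 7 and 9, together with (F2), give the following.

**Proposition 11.** *For every r.e. $R\subseteq\mathbb N_0^r$ there are $k\ge r$ and a small recurrence of width $k$ such that $n\mapsto(x_1(n),\dots,x_r(n))$ maps $\{n\mid b_1(n)>0\}$ onto $R$, with finite fibers.*

By Lemma 10, a formula of depth two expresses $b_1(n)>0$. To obtain Theorem 3, we apply the proposition to a universal r.e. relation. We then add a second reader that tests $x_1(n)=e$, and a state that climbs to an arbitrary counter value.

### 3.4 The Upper Bound

Fix a QBD and recursive sets $A,B$ of configurations. Let $v(s)$ be the probability of $A\,\mathsf U\,B$ from $s$.

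**Lemma 12.** *There is an algorithm that, given $s$, computes $v(s)$ to any precision.*

**Lemma 13.** *There is an algorithm that, given $s$ and a rational $c$, decides whether $v(s)=c$.*

Both algorithms depend on a finite amount of information about $A$ and $B$ that need not be computable from their descriptions. This is why Theorems 3 and 4 are consistent. The reason behind Lemma 13 is that all the numbers $v(s)$ lie in one rational vector space of dimension at most $|Q|+1$.

## 4 OC-MDPs with Controller

A controller destroys the upper bound of Theorem 4. The proofs for this section are in Appendix B.

**Theorem 14.** *PCTL model checking of OC-MDPs is many-one equivalent to true arithmetic. This holds for a fixed OC-MDP and configuration. In that OC-MDP, some formula defines a non-recursive set of configurations.*

The lower bound uses only operators $\mathsf P_{>c}$. It therefore also holds for the semantics that quantifies over strategies instead of comparing values.

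We make a value encode a set $Y$, and then use this value to define one that encodes $Y'$. For $Y\subseteq\mathbb N_0$, put
$$\langle Y\rangle=\tfrac12+\sum_{e\in Y}4^{-e-1}.$$
We identify sets with their characteristic sequences. For a finite bit string $u$, viewed as a finite set, let
$$I_u=\bigl(\langle u\rangle-4^{-|u|}/2,\ \langle u\rangle+4^{-|u|}/2\bigr].$$
Distinct strings of equal length have disjoint intervals, and $\langle Y\rangle\in I_u$ iff $u$ is a prefix of $Y$.

Let $J_u$ be the set of all $e<|u|$ such that oracle machine $e$ halts on input $e$ within $|u|$ steps, with all its queries answered by $u$. As $u$ runs through the prefixes of $Y$, the sets $J_u$ increase to $Y'$. Let $R$ be the r.e. set of all $(x_1,\dots,x_5)\in\mathbb N_0^5$ with $x_1,x_5>0$ such that, for some $u$,
$$\frac{x_1}{x_1+x_2}=\langle J_u\rangle\qquad\text{and}\qquad\Bigl(\frac{x_3}{x_5},\frac{x_4}{x_5}\Bigr]=I_u .$$
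We start from the reader that Proposition 11 gives for $R$, with target $\mathit{goal}$, together with its testers.

For states $t,t'$, the gadget $\mathit{Sample}_j(t,t')$ has a controlled entry $\mathit{ask}$, random states $\mathit{step}$ and $\mathit{wait}$, and two controlled check states. Both check states are labeled $\mathit{in}$. One is also labeled $\mathit{yes}$, and the other $\mathit{no}$.

- At a positive counter value, $\mathit{ask}$ moves to either check state. At zero it moves to $t'$.
- Each check state may move to the entry of tester $j$. Its only other move is to $t'$ for the $\mathit{yes}$ state, and to $\mathit{step}$ for the $\mathit{no}$ state.
- $\mathit{step}$ decrements the counter and moves to $\mathit{ask}$ or $\mathit{wait}$, each with probability $1/2$.
- At a positive counter value, $\mathit{wait}$ either decrements and stays, or moves to $t'$, each with probability $1/2$. At zero it moves to $t$.

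We add the following states, with a fresh copy of this gadget for each use.

- $\mathit{win}$ and $\mathit{drain}$ are absorbing, and $\mathit{coin}$ moves to each of them with probability $1/2$.
- $\mathit{reset}$ decrements the counter to zero and then moves to $\mathit{climb}$.
- $\mathit{climb}$ is controlled. It may increment and stay, move to $\mathit{coin}$, or move to $\mathit{bet}$.
- $\mathit{bet}$ is controlled. It may move to $\mathit{toss}$, $\mathit{gate}_0$, $\mathit{gate}_3$ or $\mathit{gate}_4$.
- $\mathit{toss}$ enters $\mathit{Sample}_1(\mathit{win},\mathit{reset})$ or $\mathit{Sample}_2(\mathit{drain},\mathit{reset})$, each with probability $1/2$.
- $\mathit{gate}_0$ moves to the entry of the reader. For $j=3,4$, the state $\mathit{gate}_j$ moves to $\mathit{cmp}_j$.
- $\mathit{cmp}_j$ enters $\mathit{Sample}_5(\mathit{reset},\mathit{coin})$, $\mathit{Sample}_5(\mathit{win},\mathit{coin})$ and $\mathit{Sample}_j(\mathit{drain},\mathit{coin})$ with probabilities $1/4$, $1/4$ and $1/2$.

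The proposition $\mathit{play}$ labels all added states, including those of the samplers, except $\mathit{win}$, $\mathit{drain}$ and the gates. For a state formula $\Theta$, define
$$\psi(\Theta)=\bigl(\mathit{play}\wedge\mathit{True}_{1/2}\wedge(\mathit{bet}\to\Theta)\bigr)\ \mathsf U\ \mathit{win},$$
$$\xi(\Theta)=\sup\Bigl(\bigl\{\tfrac12\bigr\}\cup\Bigl\{\tfrac{x_1(n)}{x_1(n)+x_2(n)}\Bigm|\mathit{bet}(n)\models\Theta,\ x_1(n)>0\Bigr\}\Bigr).$$

**Lemma 15.** *For all $n$, the value of $\psi(\Theta)$ in $\mathit{reset}(n)$ is $\xi(\Theta)$. Its value in $\mathit{cmp}_j(n)$ is*
$$\tfrac12+2^{-n-2}\bigl(x_5(n)\,\xi(\Theta)-x_j(n)\bigr).$$

Thus a formula can test whether $\xi(\Theta)$ lies in the interval named by the current counter value. This yields formulas $\Theta_t$ with $\xi(\Theta_t)=\langle\emptyset^{(t)}\rangle$.

## 5 Stateless Pushdown Automata

In a pBPA the difficulty is the opposite of that in a QBD. The stack can hold a computation, but there is no control state with which to check it. We keep counters in the *denominators* of probabilities instead. The proofs are in Appendix C.

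**Theorem 16.** *From an arithmetical definition of $Y\subseteq\mathbb N_0$ one can compute a pBPA with symbols $G,I,\bot$ and a formula $\Phi$ such that $GI^n\bot\models\Phi$ iff $n\in Y$. For r.e. $Y$, depth three suffices. PCTL model checking of pBPA is many-one equivalent to true arithmetic.*

Say that a rational $v\in(0,1)$ *encodes* $y\in\mathbb N_0$ if its reduced denominator is $2^{y+2}$. Thus $v$ encodes 0 iff $v\in\{1/4,3/4\}$. Call $v$ *spoiled* if its reduced denominator is divisible by 3. Consider the following maps from $(0,1)$ to itself:
$$\iota(v)=v/2,\qquad \delta_h(v)=(4v+h)/6\quad(h=0,1,2).$$

**Lemma 17.**

1. *If $v$ encodes $y$, then $\iota(v)$ encodes $y+1$.*
2. *If $v$ encodes $y\ge1$, then $\delta_h(v)$ encodes $y-1$ for one $h$ and is spoiled for the other two.*
3. *If $v$ encodes 0, then each $\delta_h(v)$ is spoiled or equals $1/2$.*
4. *All four maps send spoiled numbers to spoiled numbers.*

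The pBPA guesses a run of a counter machine, together with a digit $h$ for each decrement. A wrong digit spoils a probability permanently, so a single test at the end detects it.

## A Proofs of Section 3

### A.1 Proof of Lemma 5

We make the classical averaging proof of Kronecker's theorem quantitative. Put $L=H^3$. For $\zeta_1,\dots,\zeta_k$ on the unit circle, let
$$F(\zeta)=\prod_j\Bigl(\frac{2+\zeta_j+\zeta_j^{-1}}4\Bigr)^L=\prod_j\Bigl(1-\frac{|\zeta_j-1|^2}4\Bigr)^L .$$
This Laurent polynomial has exponents in $[-L,L]^k$ and non-negative coefficients that sum to 1. Its constant term is $\bigl(\binom{2L}L4^{-L}\bigr)^k\ge(3L)^{-k}$.

For a nonzero exponent vector $m$, put $w=\prod_jz_j^{m_j}$. By (F1), the sum of $w^n$ over any interval of integers has modulus at most $2/|w-1|\le2L^\kappa$. Hence the average of $F(z_1^n/y_1,\dots,z_k^n/y_k)$ over $H^C$ consecutive integers is at least
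$$(3L)^{-k}-2L^\kappa H^{-C}=H^{-3k}\,(3^{-k}-2/H).$$
For all large $H$ this exceeds $e^{-H/4}$.

If $|\zeta_j-1|>1/H$ for some $j$, then $F(\zeta)\le(1-1/(4H^2))^{L}\le e^{-H/4}$. So some $n$ in the interval satisfies $|z_j^n/y_j-1|\le1/H$ for all $j$. ∎

### A.2 Proof of Lemma 7

Put $N=\|x\|$ and $H=\max(\lceil H_0\rceil,8N^{2\kappa})$. Lemma 5, with $y_j=z_j^{x_j}$, gives $n\in[H^C,2H^C)$ such that $|z_j^{n-x_j}-1|\le1/H$ for all $j$. Note that $n-N\ge H^C/2$.

First, $n-x_j\in S_j$, because
$$(n-x_j)\,|z_j^{n-x_j}-1|^{2C}\le2H^{C}H^{-2C}<1.$$

Now let $0\le t<x_j$. By (F1),
$$|z_j^{n-t}-1|\ \ge\ |z_j^{x_j-t}-1|-|z_j^{n-x_j}-1|\ \ge\ N^{-\kappa}-1/H\ \ge\ N^{-\kappa}/2.$$
Therefore
$$(n-t)\,|z_j^{n-t}-1|^{2C}\ \ge\ \frac12\Bigl(\frac H{4N^{2\kappa}}\Bigr)^C\ \ge\ 1,$$
and $n-t\notin S_j$. Thus $x_j(n)=x_j$. Since $N\ge2$, we have $n<2H^C\le N^K$ for some $K$ independent of $x$. ∎

### A.3 Proof of Lemma 9

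Call a sequence *$\ell$-linear* if it is a coordinate of a recurrence of width $\ell$ with all $\gamma_a=0$. Constants are $\ell$-linear. Products of $\ell$-linear sequences are $\ell$-linear, by taking tensor products of the matrices and initial vectors. So are rational linear combinations: take the direct sum and add a coordinate for the combination. Adding a constant coordinate shows that every coordinate of an arbitrary recurrence of width $\ell$ is $\ell$-linear.

The sequence $n$ is $\ell$-linear for both widths. The sequence $\operatorname{Re}z_j^n$ is 0-linear, because multiplication by $z_j$ is a rational $2\times2$ matrix.

We have $x_j(n)=0$ if $n\in S_j$, and $x_j(n)=x_j(n-1)+1$ otherwise. In the same two cases, $2^{x_j(n)}$ equals 1 and $2\cdot2^{x_j(n-1)}$. So both sequences are $k$-linear.

Hence $f$ is $\ell$-linear for the stated $\ell$, and we may take it to be the first coordinate. Multiply $\beta$ and all $M_a$ by a sufficiently small rational $\lambda>0$. The recurrence becomes small, and its first coordinate becomes $\lambda^{n+1}f(n)$. ∎

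### A.4 Proof of Lemma 10

Let $p_{i,\sigma}(n)$ be the probability in question. We show that $p_{i,\sigma}(n)=\eta_\ell/2+\sigma b_i(n)$ by induction on $n$, first for testers and then for readers. For $n=0$ this is the zero rule.

Let $n>0$, and let $a$ consist of the first $\ell$ bits of $\mu(n)$. We claim that a run from $[i,\sigma,\varepsilon](n)$ reaches $[i,\sigma,a](n)$ without violating the path formula with probability $\eta_\ell$, and that all other runs violate it.

For testers the claim is trivial. In a reader, consider a check state whose bit string has length $j$. By part 1, the probability of $\mathit{in}\,\mathsf U\,\mathit{acc}$ from it is $1/4$ plus half the first coordinate of the recurrence of tester $j$. This exceeds $1/4$ iff $n\in S_j$. So $\mathit{True}_{1/4}$ holds there iff the $j$-th bit was guessed correctly. Entering a tester violates $\mathit{out}$. Each of the $k$ bits is therefore passed with probability $1/4$, which proves the claim.

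By rule 3 and the induction hypothesis,
$$p_{i,\sigma}(n)=\frac{\eta_\ell(1-m)}2+\sigma\gamma_a(i)+\sum_l|M_a(i,l)|\Bigl(\frac{\eta_\ell}2+\sigma\operatorname{sgn}\bigl(M_a(i,l)\bigr)\,b_l(n-1)\Bigr)=\frac{\eta_\ell}2+\sigma b_i(n).$$
∎

### A.5 Proof of Proposition 11

Take $k$ and $D$ from (F2), and $K$ from Lemma 7. Apply Lemma 9 to
$$f(n)=\bigl(1+\|x(n)\|^K\bigr)\bigl(1-D(x(n))^2\bigr)-n .$$
Since $D$ takes integer values, $f(n)>0$ iff $D(x(n))=0$ and $n\le\|x(n)\|^K$. By Lemma 7, every zero of $D$ arises from some such $n$. By the bound on $n$, it arises from only finitely many. Finally, the zeros of $D$ project bijectively onto $R$. ∎

### A.6 Proof of Theorem 3

Apply Proposition 11 to $R=\{(e,y)\mid y\in W_e\}$. Let $b$ be the resulting recurrence, and give its reader the target $\mathit{goal}_1$.

Put $\rho=\eta/4$. For rational $\tau\in[0,\rho]$, let
$$b'(n)=\rho^{x_1(n)+1}-\tau.$$
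We have $b'(n)=\rho-\tau$ if $n\in S_1$, and $b'(n)=\rho\,b'(n-1)-(1-\rho)\tau$ otherwise. This is a small recurrence of width $k$. Give its reader the target $\mathit{goal}_2$.

The QBD $\mathcal A_\tau$ consists of the testers, the two readers, and three more states.

- $\mathit{start}$ is labeled $\mathit{out}$ and moves to the entry of each reader with probability $1/2$.
- $\mathit{up}$ increments and stays with probability $1/2$. Otherwise it moves to a uniformly chosen state other than $\mathit{up}$.
- $\mathit{drain}$ decrements the counter to zero and then moves to $\mathit{up}$.

The state set does not depend on $\tau$. Every configuration is reachable from $\mathit{up}(0)$. From $q(n)$ with $q\neq\mathit{up}$, every run reaches $\mathit{up}(0)$ within $O(n+1)$ steps, because no other state increments and the counter-preserving rules outside $\mathit{up}$ form no cycle. The height of a climb is geometrically distributed. So $\mathcal A_\tau$ is irreducible and positive recurrent.

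For $h=1,2$, let $\varphi_h=(\mathit{out}\wedge\mathit{True}_{1/4})\ \mathsf U\ \mathit{goal}_h$. For rational $\theta$, define the depth-two formula
$$\mathit{Good}_\theta=\mathit{start}\ \wedge\ \mathsf P_{>\eta/4}(\varphi_1)\ \wedge\ \mathsf P_{=\eta/4+\theta/2}(\varphi_2).$$
A run that enters one reader violates the path formula of the other. So by Lemma 10,
$$\mathit{start}(n)\models\mathit{Good}_\theta\quad\text{iff}\quad b_1(n)>0\ \text{ and }\ \rho^{x_1(n)+1}=\tau+\theta .$$

Suppose $\tau+\theta=\rho^{e+1}$. By Proposition 11, the map $n\mapsto x_2(n)$ sends the set of these $n$ onto $W_e$, with finite fibers. Hence, in $\mathcal A_\tau$,
$$\begin{aligned}
\mathit{up}(0)&\models\mathsf{EF}\,\mathit{Good}_\theta&&\text{iff } W_e\ne\emptyset,\\
\mathit{up}(0)&\models\mathsf{AG}\bigl(\mathit{up}\to\mathsf P_{>0}(\mathit{up}\ \mathsf U\ \mathit{Good}_\theta)\bigr)&&\text{iff } W_e\text{ is infinite.}
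\end{aligned}$$
These formulas have depth three and four. For part 1, take $\tau=0$ and $\theta=\rho^{e+1}$. For part 2, take $\theta=0$ and $\tau=\rho^{e+1}$. ∎

### A.7 Proof of Lemma 12

Let $T$ be the union of $B$ and the complement of $A$. A run first enters $T$ inside $B$, or first enters it outside $B$, or avoids it forever. The probabilities of the first two events, of which the first is $v(s)$, can be approximated from below by enumerating finite paths. The three probabilities sum to 1, so it suffices to approximate the third from below as well.

For states $p,q$, let $\Delta_{pq}\subseteq\mathbb Z$ be the set of total counter effects of sequences of positive rules leading from $p$ to $q$. By Parikh's theorem these sets are semilinear. So there are $M,\pi\ge1$ such that, for all $p,q$ and $d\ge M$, we have $d\in\Delta_{pq}$ iff $d+\pi\in\Delta_{pq}$. For each pair with $M\in\Delta_{pq}$, fix a witnessing sequence. Choose $L$ and $\epsilon>0$ such that all these sequences have length at most $L$ and probability at least $\epsilon$.

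A *class* is a set of the form $\{q(m)\mid m\equiv r \pmod\pi\}$. Let $V$ be the union of the classes that contain infinitely many elements of $T$.

*Claim. Almost every run that avoids $T$ visits only finitely many distinct configurations of $V$.*

Let $h(s)$ be the probability of reaching $T$ from $s$. By Lévy's zero-one law, $h$ tends to 0 along almost every run that avoids $T$.

Suppose a run visits infinitely many configurations of one class in $V$. Take any $q(m)\in T$ in this class such that $m-M$ exceeds both $L$ and the initial counter value. The run visits some $q(m')$ in the class with $m'>m$. Let $p(m-M)$ be the last earlier configuration with counter value $m-M$. Only positive rules are used between these two configurations, so $m'-m+M\in\Delta_{pq}$. By periodicity, $M\in\Delta_{pq}$. The fixed witnessing sequence can be executed from $p(m-M)$ and ends in $q(m)$, so $h(p(m-M))\ge\epsilon$. There are infinitely many such $m$, so $h$ does not tend to 0 along this run. This proves the claim.

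Put $T_N=T\cup\{q(m)\in V\mid m\ge N\}$. By the claim, the probability of avoiding $T_N$ increases to the probability of avoiding $T$. Since $T\smallsetminus V$ is finite, $T_N$ is ultimately periodic. A description of $T_N$ can be computed from $N$, using a program for $T$, the finite set $T\smallsetminus V$ and the finite list of classes in $V$. Now (F3) supplies the required approximations from below. ∎

### A.8 Proof of Lemma 13

Let $T$ be as above. Let $F_N$ be the rational vector space with the formal basis $\mathbf 1$ and $[q(N)]$, $q\in Q$. For a configuration $s$ with counter value at most $N$, put
$$g_N(s)=r_0\mathbf 1+\sum_qr_q\,[q(N)].$$
Here $r_0$ is the probability that the run from $s$ first enters $T$ inside $B$, strictly before reaching counter value $N$. The number $r_q$ is the probability that it first reaches counter value $N$ in $q(N)$, with no earlier visit to $T$. These are hitting probabilities in a finite Markov chain, so they are computable rationals.

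For $N\le N'$, define a linear map $F_N\to F_{N'}$ by $\mathbf 1\mapsto\mathbf 1$ and $[q(N)]\mapsto g_{N'}(q(N))$. Define $\mathit{ev}:F_N\to\mathbb R$ by $\mathbf 1\mapsto1$ and $[q(N)]\mapsto v(q(N))$. By the strong Markov property, the maps $F_N\to F_{N'}$ compose, send $g_N(s)$ to $g_{N'}(s)$, and commute with $\mathit{ev}$. Also $\mathit{ev}(g_N(s))=v(s)$.

Any finitely many vectors of the direct limit of the $F_N$ come from a single $F_N$. So the limit has dimension at most $|Q|+1$, and some $F_{N_0}$ maps onto it. Hence, for every $s$, there are $N\ge N_0$ and $y\in F_{N_0}$ such that the image of $y$ in $F_N$ is $g_N(s)$. This is a decidable identity between rational vectors, so exhaustive search finds such $N$ and $y$.

Now $v(s)=\mathit{ev}(y)$. Thus $v(s)=c$ iff $y-c\mathbf 1$ lies in the kernel of $\mathit{ev}$ on $F_{N_0}$. The algorithm has $N_0$ and a rational basis of this kernel built in. ∎

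### A.9 Proof of Theorem 4

We use induction on $\Phi$. Propositions, Boolean connectives and $\mathsf P_{\bowtie c}(\mathsf X\,\cdot)$ need no oracle. Consider $\mathsf P_{\bowtie c}(A\,\mathsf U\,B)$, where programs for $A$ and $B$ are known. To compare $v(s)$ with $c$, first test equality by Lemma 13. If it fails, approximate $v(s)$ by Lemma 12 until the comparison is clear. So the set is recursive.

It remains to find a program using the oracle. For rational $r$, the relation $r<v(s)$ is $\Sigma_1$, uniformly in the programs for $A$ and $B$. Therefore the following property of a program is $\Pi_2$: on every input $(s,m)$ it halts with a rational $r$ such that $r<v(s)\le r+2^{-m}$. By Lemma 12 some program has this property, and a search with oracle $\emptyset''$ finds one.

Given this program, we have $\Sigma_1$ definitions of both $\{s\mid v(s)>c\}$ and $\{s\mid v(s)<c\}$. That a program is total and decides a given $\Sigma_1$ set is again a $\Pi_2$ property. Both sets are recursive, so two more searches find programs for them. All five comparisons are Boolean combinations of these two.

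Thus model checking reduces to $\emptyset''$. The converse follows from the $\Pi_2$-hardness in Theorem 3. ∎

## B Proofs of Section 4

### B.1 Proof of Lemma 15

The testers and the reader contain no controlled states, so Lemma 10 still applies. In a check state of $\mathit{Sample}_j$ with counter value $m$, the value of $\mathit{in}\,\mathsf U\,\mathit{acc}$ is attained by entering tester $j$. It exceeds $1/2$ iff $m\in S_j$. So $\mathit{True}_{1/2}$ holds there iff the label correctly states whether $m\in S_j$.

The formula $\psi(\Theta)$ fails immediately if the controller chooses the wrong check state, enters a tester or a gate, or enters $\mathit{bet}$ where $\Theta$ is false. Another move is always available, so we may restrict attention to strategies that never make these moves.

Under such a strategy, $\mathit{Sample}_j(t,t')$ entered with counter value $n$ exits to $t$ with probability $2^{-n}x_j(n)$, and otherwise to $t'$. Indeed, it can switch to $\mathit{wait}$ at the $d$-th decrement exactly for $1\le d\le x_j(n)$. Each such $d$ contributes $2^{-d}\cdot2^{-(n-d)}$.

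Divide a run into rounds at its returns to $\mathit{reset}$. A round that bets at $n$ ends in $\mathit{win}$ with probability $2^{-n-1}x_1(n)$ and in $\mathit{drain}$ with probability $2^{-n-1}x_2(n)$. Otherwise a new round begins. If $x_1(n)>0$, always betting at $n$ wins with probability $x_1(n)/(x_1(n)+x_2(n))$. Moving to $\mathit{coin}$ wins with probability $1/2$. So the value in $\mathit{reset}$ is at least $\xi=\xi(\Theta)$.

Conversely, condition on the history up to the moment a round leaves $\mathit{climb}$. The probability that this round ends in $\mathit{win}$ is at most $\xi$ times the probability that it ends in $\mathit{win}$ or $\mathit{drain}$. Summing over all rounds bounds the probability of winning by $\xi$.

Finally, the values in $\mathit{reset}$, $\mathit{win}$, $\mathit{drain}$ and $\mathit{coin}$ are $\xi$, 1, 0 and $1/2$. So the value in $\mathit{cmp}_j(n)$ is
$$\frac12+2^{-n}\Bigl(\frac{x_5(n)}4\Bigl(\xi-\frac12\Bigr)+\frac{x_5(n)}8-\frac{x_j(n)}4\Bigr)=\frac12+2^{-n-2}\bigl(x_5(n)\,\xi-x_j(n)\bigr).$$
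∎

### B.2 Proof of Theorem 14

Write $\Diamond_j\Phi$ for $\mathsf{EX}(\mathit{gate}_j\wedge\mathsf{EX}\Phi)$. Put $\Theta_0=\neg\mathsf{tt}$ and
$$\Theta_{t+1}=\Diamond_0\,\mathsf P_{>\eta/2}\bigl((\mathit{out}\wedge\mathit{True}_{1/4})\,\mathsf U\,\mathit{goal}\bigr)\ \wedge\ \Diamond_3\,\mathsf P_{>1/2}(\psi(\Theta_t))\ \wedge\ \neg\Diamond_4\,\mathsf P_{>1/2}(\psi(\Theta_t)).$$
By Lemmas 10 and 15,
$$\mathit{bet}(n)\models\Theta_{t+1}\quad\text{iff}\quad b_1(n)>0\ \text{ and }\ x_3(n)<x_5(n)\,\xi(\Theta_t)\le x_4(n).$$

We have $\xi(\Theta_0)=1/2=\langle\emptyset\rangle$. If $\xi(\Theta_t)=\langle Y\rangle$, then Proposition 11 and the definition of $R$ give
$$\xi(\Theta_{t+1})=\sup\{\langle J_u\rangle\mid\langle Y\rangle\in I_u\}=\sup\{\langle J_u\rangle\mid u\text{ is a prefix of }Y\}=\langle Y'\rangle .$$
Hence $\xi(\Theta_t)=\langle\emptyset^{(t)}\rangle$ for all $t$.

Now $e\in\emptyset^{(t)}$ iff $\xi(\Theta_t)\in I_u$ for some $u$ of length $e+1$ that ends in 1. This is a computable Boolean combination of formulas $\mathsf P_{>c}(\psi(\Theta_t))$, evaluated in $\mathit{reset}(0)$. So true arithmetic reduces to model checking.

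The set defined by $\mathsf P_{>1/2}(\psi(\Theta_1))$ contains $\mathit{cmp}_3(n)$ iff $x_5(n)\langle\emptyset'\rangle>x_3(n)$. The map $n\mapsto x(n)$ is computable and onto. If this set were recursive, we could therefore compare $\langle\emptyset'\rangle$ with every rational and decide $\emptyset'$.

For the upper bound, the value of $A\,\mathsf U\,B$ is the supremum over $m$ of the optimal probability of satisfying it within $m$ steps. Each of these probabilities is a rational, computable by backward induction from finitely many queries to $A$ and $B$. By induction on $\Phi$, we can thus compute an arithmetical definition of the set of configurations satisfying $\Phi$. ∎

## C Proofs of Section 5

### C.1 Proof of Lemma 17

Let $v=a/2^{y+2}$ with $a$ odd. Part 1 is immediate. We have
$$\delta_h(v)=\frac{a+h2^y}{3\cdot2^{y+1}} .$$
If $y\ge1$, the numerator is odd, and it is divisible by 3 for exactly one $h$. This gives part 2. If $y=0$, the value is one of $1/6,\dots,5/6$, and only $3/6$ is unspoiled. This gives part 3. For part 4, if $v$ has negative 3-adic valuation, then so do $v/2$, $4v+h$ and $(4v+h)/6$. ∎

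### C.2 Proof of Theorem 16

Write
$$Y=\{n\mid \mathsf Q_1y_1\cdots\mathsf Q_ry_r:\ (n,y_1,\dots,y_r)\in R\},$$
where the $\mathsf Q_t$ are quantifiers and $R$ is r.e. Take a counter machine [21] with counters $0,\dots,m$, where $m\ge r$, given as a finite graph of locations. Its edges are labeled "increment $i$", "decrement $i$" (enabled if counter $i$ is positive) or "test $i$" (enabled if it is zero). Choose it so that, from its initial location with counters $(n,y_1,\dots,y_r,0,\dots,0)$, it can reach the location $\mathit{halt}$ with all counters zero iff $(n,y_1,\dots,y_r)\in R$. We may assume that $\mathit{halt}$ is the only location without outgoing edges.

*Records.* For each counter $i$, the pBPA has *record* symbols $\mathit{inc}_i$, $\mathit{dec}_{i,h}$ ($h=0,1,2$) and $\mathit{test}_i$. These and the bottom symbol $\bot$ have the following rules, where rules of probability zero are omitted.

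| Symbol | Right-hand sides and probabilities |
|---|---|
| $\mathit{inc}_i$ | $\varepsilon$ with $1/2$; $\mathit{fail}_i$ with $1/2$ |
| $\mathit{dec}_{i,h}$ | $\varepsilon$ with $2/3$; $\mathit{succ}_i$ with $h/6$; $\mathit{fail}_i$ with $(2-h)/6$ |
| $\bot$ | $\mathit{ok}$ with $1/4$; $\varepsilon$ with $3/4$ |
| $\mathit{test}_i$, $\mathit{succ}_i$, $\mathit{fail}_i$, $\mathit{ok}$ | $\varepsilon$ with $1$ |

Let $v_i(\alpha)$ be the probability of $\varphi_i=\neg\mathit{fail}_i\ \mathsf U\ (\mathit{succ}_i\vee\mathit{ok})$ from $\alpha$. Then
$$v_i(\bot)=\tfrac14,\qquad v_i(\mathit{inc}_i\,\alpha)=\iota(v_i(\alpha)),\qquad v_i(\mathit{dec}_{i,h}\,\alpha)=\delta_h(v_i(\alpha)),$$
and all other records leave $v_i$ unchanged.

*Control.* Each location is also a stack symbol. For every edge from $l$ to $l'$, and every record $Z$ matching its label, there is a rule $l\to l'Z$. We add the following rules:

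- $\mathit{halt}\to\varepsilon$;
- $G_t\to G_t\,\mathit{inc}_t$ and $G_t\to G_{t+1}$, for $1\le t\le r$;
- $G_{r+1}\to l_0$, where $l_0$ is the initial location.

Each control symbol chooses uniformly among its rules.

*Formula.* Define
$$\begin{aligned}
\mathit{Zero}_i&=\mathsf P_{=1/4}(\varphi_i)\vee\mathsf P_{=3/4}(\varphi_i),\\
\mathit{Legal}&=\textstyle\bigwedge_i(\mathit{test}_i\to\mathit{Zero}_i)\ \wedge\ \bigwedge_{i,h}\bigl(\mathit{dec}_{i,h}\to\neg\mathsf P_{=1/2}(\varphi_i)\bigr),\\
\mathit{Accept}&=\textstyle\mathit{halt}\ \wedge\ \bigwedge_i\mathit{Zero}_i\ \wedge\ \mathsf{AG}\,\mathit{Legal}.
\end{aligned}$$

Let $\alpha$ be a string of records followed by $\bot$. Read from the bottom, it lists a sequence of counter operations. The configurations reachable from $\mathit{halt}\,\alpha$ that have a record on top are exactly the suffixes of $\alpha$ that begin with a record.

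Suppose $\mathit{halt}\,\alpha\models\mathit{Accept}$. No $v_i(\alpha)$ is spoiled, so by Lemma 17(4) no $v_i$ is spoiled at any nonempty suffix. Start with all counters zero and argue by induction from the bottom. Each test is enabled, by the first conjunct of $\mathit{Legal}$. Each decrement is enabled, by the second conjunct and Lemma 17(3). By Lemma 17(1,2), each $v_i$ continues to encode counter $i$. Finally, the formulas $\mathit{Zero}_i$ say that all counters end at zero.

Conversely, take an enabled sequence of operations that starts and ends with all counters zero. Choose each digit $h$ as in Lemma 17(2). Then each $v_i$ always encodes counter $i$, and in particular never equals $1/2$. So the resulting $\mathit{halt}\,\alpha$ satisfies $\mathit{Accept}$.

Put $\Phi_{r+1}=\mathsf{EF}\,\mathit{Accept}$, a formula of depth three. We have shown that
$$G_{r+1}\,\mathit{inc}_r^{\,y_r}\cdots\mathit{inc}_1^{\,y_1}\,\mathit{inc}_0^{\,n}\,\bot\models\Phi_{r+1}\quad\text{iff}\quad(n,y_1,\dots,y_r)\in R.$$
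For $t\le r$, let $\Phi_t$ be $\mathsf{EF}(G_{t+1}\wedge\Phi_{t+1})$ if $\mathsf Q_t=\exists$, and $\mathsf{AG}(G_{t+1}\to\Phi_{t+1})$ if $\mathsf Q_t=\forall$. The configurations with top symbol $G_{t+1}$ reachable from $G_t\alpha$ are exactly $G_{t+1}\,\mathit{inc}_t^{\,y}\,\alpha$ for $y\in\mathbb N_0$. Hence $G_1\,\mathit{inc}_0^{\,n}\,\bot\models\Phi_1$ iff $n\in Y$. For r.e. $Y$ we take $r=0$.

The construction is effective, so true arithmetic reduces to model checking. The converse reduction is the one at the end of Appendix B.2. ∎
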